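# The maximum density droplet of a quantum dot and the reconstruction of its edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ electrons with Coulomb repulsion in the lowest Landau level of a parabolic quantum dot. The maximum density droplet is the Slater determinant of the $N$ lowest angular momentum orbitals. We prove that it is the exact spin-polarized ground state if and only if the level spacing of the trap is at least a critical value $(\ln N+O(1))/(2\pi\sqrt N)$. Below this value the edge spreads into a strip, whose energy, width and density profile we compute at all scales between the magnetic length and the radius of the dot. We also find the Zeeman energy needed to keep the droplet polarized. It follows that at fixed Zeeman energy the droplet disappears from the phase diagram for large $N$. The proofs compare the many-body problem with a convex functional of the occupation numbers.

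## 1 Introduction

Quantum dots in strong magnetic fields have been investigated since the early 1990s, and we refer to [RM02] for a review. A prominent part of their phase diagram is occupied by the *maximum density droplet* (MDD), which was introduced by MacDonald, Yang and Johnson [MYJ93] and studied experimentally in [O99]. The question addressed here is when this state is the true ground state of a large dot.

In a parabolic trap and a homogeneous magnetic field, the lowest Landau level is spanned by
$$\phi_m(z)=(\pi m!)^{-1/2}z^me^{-|z|^2/2},\qquad m=0,1,2,\dots,\quad z\in\mathbb C=\mathbb R^2. \tag{1.1}$$
Up to a constant, $\phi_m$ has energy $\omega m$, where $\omega>0$ measures the strength of the trap. The Hamiltonian for $N$ electrons in this level is
$$H=\omega L+gN_\downarrow+W. \tag{1.2}$$
Here $L=\sum_i m_i$ is the total angular momentum, $g\ge0$ is the Zeeman energy, and $N_\downarrow$ counts reversed spins. The operator $W$ is the compression of $\sum_{i<j}|z_i-z_j|^{-1}$ to the lowest Landau level. It is bounded and commutes with $L$.

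The unit of length is $\sqrt2$ times the effective magnetic length, and the unit of energy is the Coulomb energy at that distance. Until Section 6 all spins point up, and $E(N,\omega)$ denotes the ground state energy in this sector.

The MDD is $\Psi_0=\phi_0\wedge\dots\wedge\phi_{N-1}$. It is the only polarized state with the minimal angular momentum $L_0=N(N-1)/2$. It is therefore an eigenvector of $H$, and we call its energy $E_0$. Since $H-E_0$ increases with $\omega$, there is a number $\omega_c(N)$ such that $\Psi_0$ is a ground state exactly for $\omega\ge\omega_c(N)$, and the only one for $\omega>\omega_c(N)$.

**1.1 THEOREM (Critical confinement).** *With $\gamma_E$ denoting Euler's constant, as $N\to\infty$,*
$$-2+o(1)\le 2\pi\sqrt N\,\omega_c(N)-\ln N\le 8\ln2+\gamma_E-4+o(1). \tag{1.3}$$

The constant on the right is $2.122\ldots$. To describe the ground state below the threshold, put
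$$K=32\,N\exp\big(-2-\pi\sqrt N\,\omega\big). \tag{1.4}$$
Let $n_*(x)=\pi^{-1}\arccos x$ for $|x|\le1$, with $n_*=1$ for $x<-1$ and $n_*=0$ for $x>1$.

**1.2 THEOREM (The reconstructed edge).** *Let $N\to\infty$, with $\omega=\omega_N$ such that $K/\sqrt N\to\infty$ and $K/N\to0$. Let $\Psi$ be any normalized ground state and $\rho_\Psi$ its density. Then*
$$E-E_0=-\frac{K^2}{8\pi\sqrt N}\,(1+o(1)),\qquad \langle\Psi,L\Psi\rangle-L_0=\frac{K^2}4\,(1+o(1)), \tag{1.5}$$
*and for every $\chi\in C_0^\infty(\mathbb R)$*
$$\frac1K\int\rho_\Psi(z)\,\chi\Big(\frac{|z|^2-N}K\Big)\,d^2z\to\int n_*(x)\chi(x)\,dx. \tag{1.6}$$

The strip in (1.6) has radial width about $K/\sqrt N$, and the dot has radius $\sqrt N$.

When spin is included, let $g_c(N,\omega)\in[0,\infty]$ be the least $g$ for which $\Psi_0$ is a ground state of (1.2).

**1.3 THEOREM (Critical Zeeman energy).** *Uniformly for $2\pi\sqrt N\,\omega\ge\ln N+3$, as $N\to\infty$,*
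$$g_c(N,\omega)=\omega(N-1)-(2-4/\pi)\sqrt N+O(1). \tag{1.7}$$
*Moreover,*
$$\inf_{\omega>0}g_c(N,\omega)=\frac{\sqrt N}{2\pi}\,(\ln N+O(1)). \tag{1.8}$$
*In particular, for fixed $g$ and large $N$ there is no $\omega$ for which the MDD is a ground state.*

Theorems 1.1 and 1.2 are proved in Sections 4 and 5, and Theorem 1.3 in Section 6.

The instability of the MDD was found in Hartree–Fock theory, and by diagonalization of small systems, in [MYJ93] and by Chamon and Wen [CW94]. It is known as edge reconstruction. Ferconi and Vignale [FV97] concluded from density functional calculations that the stability window closes as $N$ grows. Compressible strips at the edge were predicted from classical electrostatics [CSG92, FLS94].

A trial state can show that the MDD is unstable, but stability requires a bound on all correlated states. We know of no earlier such bound with the correct dependence on $N$. The closest rigorous work known to us is the leading order theory of Lieb, Solovej and Yngvason [LSY95]. The recent uniform operator inequalities in the lowest Landau level [OAI26, SK26, ST26] concern short range, frustration-free interactions and do not apply to (1.2).

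Our main tool is an exact decomposition of $W$, given in Lemma 5.1. It reduces the problem to the functional
$$\mathcal E[\nu]=\omega\sum_m m\nu_m+\tfrac12D(\rho_\nu,\rho_\nu),\qquad \rho_\nu=\sum_m\nu_mp_m,\quad p_m=|\phi_m|^2. \tag{1.9}$$
Here $D(f,f')=\iint\overline{f(z)}f'(w)|z-w|^{-1}d^2z\,d^2w$, and we abbreviate $D(f)=D(f,f)$. The admissible sequences satisfy $0\le\nu_m\le1$, $\sum\nu_m=N$ and $\sum m\nu_m<\infty$. Section 3 contains the properties of $\mathcal E$ that we need. We first explain its relation to classical electrostatics.

## 2 Comparison with the classical theory

For a single Landau level, the magnetic Thomas–Fermi theory of [LSY95] amounts to minimizing
$$\omega\int|z|^2\rho+\tfrac12D(\rho)\qquad\text{subject to}\qquad 0\le\rho\le1/\pi,\quad \int\rho=N.$$
The limit theorems there give the energy and the density to leading order. They do not resolve (1.5), which is $o(N^{3/2})$.

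The classical theory also has no MDD phase. The electric field of a uniformly charged disc diverges logarithmically at the rim, so a sharp edge is always unstable. In (1.9) the width of the orbitals cuts off this divergence, and this produces the logarithm in (1.3).

The profile $n_*$ itself is classical. Let $T$ be a random variable with density $\pi^{-1}(1-t^2)^{-1/2}$ on $(-1,1)$, so that $n_*(x)=\mathbb P(T>x)$. Its law is the equilibrium measure of the interval, and
$$\mathbb E\ln|x-T|=\psi(x)-\ln2,\qquad \psi(x)=\operatorname{arcosh}\max\{|x|,1\}. \tag{2.1}$$

We shall also use $\eta(x)=\int_{|x|}^\infty n_*(t)\,dt$. Its second derivative is the law of $T$ minus a unit mass at $0$. Since $\mathbb ET^2=\frac12$ and $\mathbb E[T^2\ln|T|]=\frac14(1-2\ln2)$, two integrations by parts give
$$\int\eta(x)\ln(2|x|)\,dx=\mathbb E\Big[\frac{T^2}2\Big(\ln(2|T|)-\frac32\Big)\Big]=-\frac14. \tag{2.2}$$

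## 3 Properties of $\mathcal E$

Let $\nu^0$ be the occupation numbers of $\Psi_0$. For admissible $\nu$ and $m\ge1$ define
$$h_m[\nu]=\sum_{n\ge m}(\nu_n-\nu^0_n),\qquad f_m[\nu]=D(p_{m-1}-p_m,\rho_\nu).$$
The constraints on $\nu$ imply $h_m\ge0$ and $|h_{m+1}-h_m|\le1$. They also imply
$$\mathcal L[\nu]:=\sum_m m\nu_m-L_0=\sum_{m\ge1}h_m[\nu]=\sum_m|m-N|\,|\nu_m-\nu_m^0|. \tag{3.1}$$
Expanding the square in (1.9) and summing by parts, we get, for any two admissible sequences,
$$\mathcal E[\nu]-\mathcal E[\nu']=\sum_{m\ge1}\big(\omega-f_m[\nu']\big)\big(h_m[\nu]-h_m[\nu']\big)+\tfrac12D(\rho_\nu-\rho_{\nu'}). \tag{3.2}$$

The comparison with $H$ will involve the exchange integrals and their partial sums,
$$X_{mn}=D(\overline{\phi_n}\phi_m)=X_{nm}\ge0,\qquad s_m=\tfrac12X_{mm}+\sum_{n<m}X_{mn}.$$

**3.1 LEMMA (Exchange sums).** *For all $m$ we have $\sum_nX_{mn}=\sqrt\pi$, and hence $0\le s_m\le\sqrt\pi$. Moreover, $s_m\to\sqrt\pi/2$ and*
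$$\varepsilon_N:=\sqrt N\,\sup_{m\ne N}\frac{|s_m-s_N|}{|m-N|}\to0. \tag{3.3}$$

*Proof.* For small real $x,y$, a Gaussian integration in $z$ at fixed $w-z$ yields
$$\sum_{m,n}X_{mn}x^my^n=\frac1{\pi^2}\iint\frac{e^{-|z|^2-|w|^2+xw\bar z+yz\bar w}}{|z-w|}\,d^2z\,d^2w=\frac{\sqrt\pi}{\sqrt{(1-xy)(2-x-y)}}.$$
Write $(1-t)^{-1/2}=\sum c_kt^k$ and $\sqrt\pi\,(2-x-y)^{-1/2}=\sum Y_{mn}x^my^n$. Then
$$X_{mn}=\sum_kc_kY_{m-k,n-k},\qquad \sum_nY_{mn}y^n=\sqrt\pi\,c_m(2-y)^{-m-1/2}.$$
Since $\sum_kc_kc_{m-k}=1$, the first assertion follows. We also have
$$s_m=\sum_kc_ky_{m-k},\qquad y_m:=\tfrac12Y_{mm}+\sum_{n<m}Y_{mn}.$$

The function $(2-y)^{-m-1/2}$ generates a negative binomial distribution with mean $m+\frac12$ and variance $2m+1$. By the central limit theorem, $y_m/(\sqrt\pi\,c_m)\to\frac12$. Hence $s_m\to\sqrt\pi/2$ and $\sqrt m\,y_m\to\frac12$.

Next, $(1-t)^{1/2}=1-\sum_{k\ge1}b_kt^k$, with $0\le b_k\le Ck^{-3/2}$ and $\sum b_k=1$. Thus
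$$\sqrt m\,(s_m-s_{m-1})=\sqrt m\,y_m-\sum_{k=1}^mb_k\sqrt m\,y_{m-k}.$$
The part of the sum with $k\le m/2$ tends to $\frac12$ by dominated convergence, and the rest is $O(m^{-1/2})$. Therefore $s_m-s_{m-1}=o(m^{-1/2})$. This controls the quotient in (3.3) for $m\ge N/2$. For $m<N/2$ the quotient is at most $2\sqrt\pi/N$. ∎

Combining (3.1) and (3.3), we obtain
$$\Big|\sum_ms_m(\nu_m-\nu_m^0)\Big|\le\varepsilon_NN^{-1/2}\mathcal L[\nu]. \tag{3.4}$$

We now turn to the direct term. Put
$$P_M=\sum_{n<M}p_n,\qquad F(m,M)=D(p_{m-1}-p_m,P_M),$$
so that $f_m[\nu^0]=F(m,N)$.

Let $\xi$ be a centered Gaussian variable of variance $\frac12$, and let $G(y)=\mathbb E\ln|y+\xi|$. This function is even and continuous, and $G(y)-\ln|y|\to0$ at infinity. It is therefore uniformly continuous, and $G(y')-G(y)\to0$ whenever $y'/y\to1$. Furthermore,
$$-\ln2-\tfrac12\gamma_E=G(0)\le G(y)\le\tfrac12\ln\big(y^2+\tfrac12\big). \tag{3.5}$$
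The first inequality follows from $\mathbb P(|y+\xi|\le r)\le\mathbb P(|\xi|\le r)$, and the second is Jensen's.

**3.2 LEMMA (Field of a droplet).**

*(a) If $M\to\infty$ and $m/M\to1$, then*
$$\pi\sqrt M\,F(m,M)=\ln(8\sqrt M)-2-G\Big(\frac{m-M}{2\sqrt M}\Big)+o(1).$$

*(b) We always have $F\ge0$. If $|m-M|\ge\delta M$ with $\delta>0$, then $F(m,M)\le C_\delta M^{-1/2}$.*

*Proof.* As a function of $t=|z|^2$, $P_m$ has derivative $-p_{m-1}$. It follows that
$$\Delta P_m=4m(p_m-p_{m-1}).$$
This is the summed form of the three-term identity for $\Delta p_m$ that Hainzl and Seiringer [HS01] used to order mean-field levels by angular momentum. Integration by parts gives $F(m,M)=(4m)^{-1}D(\nabla P_m,\nabla P_M)$.

Let $R_m>0$ be a random variable such that $R_m^2$ has density $t^{m-1}e^{-t}/(m-1)!$. Then $P_m(z)=\pi^{-1}\mathbb P(R_m>|z|)$, so $\nabla P_m$ is an average of normal fields on circles. Take independent $A\sim R_m$ and $B\sim R_M$, and put $S=\sqrt{AB}$. We find
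$$F(m,M)=\frac1{\pi m}\,\mathbb E\Big[S\,J\Big(\frac{|A-B|}S\Big)\Big], \tag{3.6}$$
where
$$J(\kappa)=\int_0^\pi\frac{\cos\theta\,d\theta}{(\kappa^2+2-2\cos\theta)^{1/2}}=\int_0^\pi\frac{\sin^2\theta\,d\theta}{(\kappa^2+2-2\cos\theta)^{3/2}}.$$
This is the elliptic integral in Maxwell's formula for the mutual inductance of two circles. Its standard expansion at $\kappa=0$, together with the second integral, gives for all $\kappa>0$
$$|J(\kappa)-\ln(8/\kappa)+2|\le C\kappa,\qquad 0\le J(\kappa)\le C\min\{\kappa^{-3},\kappa^{-1/4}\}. \tag{3.7}$$

The logarithm of the density of $R_m$ has second derivative at most $-2$, and its maximum lies at $\sqrt{m-1/2}$. By Stirling's formula, the density of $R_m-\sqrt m$ is therefore bounded by $Ce^{-r^2/2}$, uniformly in $m$. It converges pointwise to the Gaussian density of variance $\frac14$.

To prove (a), put $y=\sqrt m-\sqrt M$ and $\tau=(1+|y|)/\sqrt M$, so that $\tau\to0$. Write $S=\sqrt M(1+\zeta)$. Since $S$ lies between $A$ and $B$, the density bound gives
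$$\|\zeta\|_2\le C\tau,\qquad \big\|\ln(\sqrt M/|A-B|)\big\|_2\le\ln(1/\tau)+C,\qquad \mathbb E|A-B|\le C\tau\sqrt M.$$
Also $M/m=1+O(\tau)$. Inserting (3.7) into (3.6) and using the Schwarz inequality, we get
$$\pi\sqrt M\,F(m,M)=\ln(8\sqrt M)-2-\mathbb E\ln|A-B|+O\big(\tau\ln(1/\tau)\big).$$

We claim that $\mathbb E\ln|A-B|=G(y)+o(1)$. Along a subsequence on which $y$ converges, this is dominated convergence. Along one on which $|y|\to\infty$, both sides equal $\ln|y|+o(1)$. Since $y=(1+o(1))(m-M)/(2\sqrt M)$, part (a) follows.

In (b), positivity is clear from (3.6), and the hypothesis gives $|y|\ge c_\delta(\sqrt m+\sqrt M)$. Consider the event that $|A-\sqrt m|$ and $|B-\sqrt M|$ are both at most $|y|/4$. On it $SJ\le CA^2B^2/|y|^3$, so it contributes at most $CM/|y|^3\le C_\delta M^{-1/2}$ to (3.6). The complementary event has probability at most $Ce^{-cy^2}$. By (3.7), $\|SJ\|_2$ is bounded by a polynomial in $m+M$. Hence this event also contributes at most $C_\delta M^{-1/2}$. ∎

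Any sequence $m=m_N$ has a subsequence to which (a) or (b) applies. Hence (3.5) implies
$$2\pi\sqrt N\,\sup_mF(m,N)\le\ln N+8\ln2+\gamma_E-4+o(1). \tag{3.8}$$

In the regime of Theorem 1.2 define $\nu^*_m=n_*((m+\frac12-N)/K)$. This sequence is admissible for large $N$, because $n_*(x)+n_*(-x)=1$. With $x_m=(m-N)/K$ we have
$$h_m[\nu^*]=K\eta(x_m)+O(1),$$
and $h_m[\nu^*]=0$ for $|m-N|>K+1$. In particular $\mathcal L[\nu^*]=O(K^2)$.

**3.3 THEOREM (Approximate minimizer).** *Assume $K/\sqrt N\to\infty$ and $K/N\to0$. Then*
$$\mathcal E[\nu^*]-\mathcal E[\nu^0]=-\frac{K^2}{8\pi\sqrt N}\,(1+o(1)), \tag{3.9}$$
*and, uniformly over admissible $\nu$,*
$$\mathcal E[\nu]-\varepsilon_NN^{-1/2}\mathcal L[\nu]\ge\mathcal E[\nu^*]+\tfrac12D(\rho_\nu-\rho_{\nu^*})-o(K^2/\sqrt N). \tag{3.10}$$

*Proof.* Let $M$ be the integer nearest to $N+KT$. Then $\nu_m^*=\mathbb P(M>m)$, so $\rho_{\nu^*}=\mathbb EP_M$ and $f_m[\nu^*]=\mathbb EF(m,M)$. Put
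$$u_m=\pi\sqrt N\,(\omega-f_m[\nu^*]),\qquad \beta=2\sqrt N/K\to0.$$

Suppose first that $m/N\to1$. Lemma 3.2(a) applies uniformly to all values of $M$. Together with (1.4) and (2.1) it gives
$$\begin{aligned}\mathbb E\big[\pi\sqrt M\,F(m,M)\big]&=\ln(8\sqrt N)-2-\mathbb E\,G\big((x_m-T)/\beta\big)+o(1)\\&=\pi\sqrt N\,\omega-\mathbb E\,\psi(x_m+\beta\xi)+o(1).\end{aligned}$$
This quantity is $O(\ln(N/K))$, and $F\ge0$. Replacing $\sqrt M$ by $\sqrt N$ therefore costs only $O((K/N)\ln(N/K))=o(1)$. Since $\psi$ is uniformly continuous, $u_m=\psi(x_m)+o(1)$.

If $m/N$ stays away from $1$, then $u_m\to\infty$, by Lemma 3.2(b) and because $\sqrt N\omega\to\infty$. Note that $\psi(2)>1$. Passing to subsequences, we conclude that
$$\sup_{|x_m|\le2}|u_m-\psi(x_m)|\to0,\qquad \inf_{|x_m|>2}u_m\ge1\quad\text{for large }N. \tag{3.11}$$
In particular, $\sum_mu_mh_m[\nu^*]=o(K^2)$.

Apply (3.2) to the pairs $(\nu^*,\nu^0)$ and $(\nu^0,\nu^*)$ and subtract. The result is
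$$2\pi\sqrt N\,\big(\mathcal E[\nu^*]-\mathcal E[\nu^0]\big)=\sum_m\pi\sqrt N\,\big(\omega-F(m,N)\big)h_m[\nu^*]+o(K^2).$$
By Lemma 3.2(a), uniformly on the support of $h[\nu^*]$,
$$\pi\sqrt N\,(\omega-F(m,N))=\ln(2\beta)+G(x_m/\beta)+o(1).$$
The function $\ln(2\beta)+G(x/\beta)$ tends to $\ln(2|x|)$, locally uniformly for $x\ne0$. For $|x|\le2$ its modulus is at most $C+\big|\ln|x|\big|$. The single term $m=N$ is $O(K\ln N)=o(K^2)$. Thus (3.9) follows from (2.2) by dominated convergence.

To prove (3.10), use (3.2) with $\nu'=\nu^*$. It remains to show that
$$\sum_m(u_m-\pi\varepsilon_N)\,h_m[\nu]\ge-o(K^2). \tag{3.12}$$
Let $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$ be the sums of $h_m[\nu]$ over $|x_m|\le2$ and $|x_m|>2$, respectively. With $j=\lceil5K\rceil$ we have $h_m\le h_{m+j}+j$, and so $\Sigma_{\rm in}\le\Sigma_{\rm out}+CK^2$. By (3.11), the left side of (3.12) is at least $\frac12\Sigma_{\rm out}-o(1)\Sigma_{\rm in}$. This proves (3.12). ∎

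## 4 Upper bounds to the ground state energy

We use Lieb's variational principle [L81]. If $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$, there is a fermionic $N$-particle density matrix with one-particle density matrix $\gamma$ whose Coulomb energy is at most the Hartree–Fock interaction energy of $\gamma$.

For $\gamma=\sum\nu_m|\phi_m\rangle\langle\phi_m|$ this state lies in the lowest Landau level. Therefore
$$E\le\mathcal E[\nu]-\tfrac12\sum_{m,n}X_{mn}\nu_m\nu_n=\mathcal E[\nu]-\sum_ms_m\nu_m+\mathcal R[\nu], \tag{4.1}$$
where
$$\mathcal R[\nu]=\sum_m\nu_m\Big(\tfrac12X_{mm}(1-\nu_m)+\sum_{n<m}X_{mn}(1-\nu_n)\Big).$$
For $\nu=\nu^0$ we have $\mathcal R=0$, and the right side of (4.1) equals $E_0$.

**The left inequality in (1.3).** As in [MYJ93, CW94], we create a hole inside the droplet. Let $j=\lfloor2\sqrt{2N}\rfloor$ and $n=N-j$, and move the electron in orbital $n$ to orbital $N$.

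By Lemma 3.1, $\mathcal R[\nu]\le\sqrt\pi-s_n=\sqrt\pi/2+o(1)$ and $s_N-s_n\to0$. Also $D(p_N-p_n)\to0$, since $\int p_m=1$ and $\sup p_m\to0$. Equations (3.2) and (4.1) give
$$E-E_0\le\sum_{m=n+1}^N\big(\omega-F(m,N)\big)+\frac{\sqrt\pi}2+o(1).$$
At $\omega=\omega_c$ the left side vanishes. Multiply by $2\pi\sqrt N/j$ and use Lemma 3.2(a) and (3.5). This yields
$$2\pi\sqrt N\,\omega_c-\ln N\ge6\ln2-4-\frac1{\sqrt2}\int_0^{\sqrt2}\ln\big(y^2+\tfrac12\big)\,dy-\Big(\frac\pi2\Big)^{3/2}+o(1).$$
The constant equals
$$6\ln2-2-\ln\tfrac52-\arctan2-(\pi/2)^{3/2}=-1.83\ldots>-2 .$$

**The regime of Theorem 1.2.** Take $\nu=\nu^*$. Only $O(K)$ values of $m$ contribute to $\mathcal R[\nu^*]$, each at most $\sqrt\pi$. Hence $\mathcal R[\nu^*]=O(K)=o(K^2/\sqrt N)$. With (3.4) we obtain
$$E-E_0\le\mathcal E[\nu^*]-\mathcal E[\nu^0]+o(K^2/\sqrt N). \tag{4.2}$$

## 5 Lower bound to the ground state energy

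For Theorem 1.1 we need a lower bound that is exact at $\Psi_0$. To obtain it, we split the density into components that change the angular momentum by a definite amount, and we put the lowering components to the right. This ordering is familiar from the Luttinger model [ML65] and from the theory of edge waves [S90]. Here we use it without any linearization. The commutators that arise are one-body operators, diagonal in $m$.

The next lemma allows both spin states. Let $c_{m\sigma}$ annihilate $\phi_m$ with spin $\sigma$, and put $\hat n_m=\sum_\sigma c^*_{m\sigma}c_{m\sigma}$ and $D_{mn}=D(p_m,p_n)$.

**5.1 LEMMA (Decomposition of the interaction).** *We have*
$$W=\tfrac12\sum_{m,n}D_{mn}\hat n_m\hat n_n-\sum_ms_m\hat n_m+Q, \tag{5.1}$$
*where $Q\ge0$. The operator $Q$ annihilates every Slater determinant in which the electrons of each spin occupy an initial segment of the orbitals.*

*Proof.* It suffices to work at fixed $L$, where all sums are finite. For $j\in\mathbb Z$ and $m,n\ge\max\{j,0\}$ put
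$$\Gamma^j_{mn}=D(\overline{\phi_{m-j}}\phi_m,\overline{\phi_{n-j}}\phi_n).$$
Each $\Gamma^j$ is a Gram matrix, so it is positive semidefinite. Conservation of angular momentum gives
$$W=\frac12\sum_{j\in\mathbb Z}\sum_{m,n}\sum_{\sigma,\sigma'}\Gamma^j_{mn}\,c^*_{m\sigma}c^*_{n-j,\sigma'}c_{n\sigma'}c_{m-j,\sigma}.$$
Interchanging the two particles shows that $j$ and $-j$ contribute equally.

For $j\ge0$ put $B^j_n=\sum_\sigma c^*_{n-j,\sigma}c_{n\sigma}$. By the anticommutation relations, the spin sum of the four operators above equals $(B^j_m)^*B^j_n-\delta_{mn}\hat n_m$. Since $\Gamma^0_{mn}=D_{mn}$ and $\Gamma^j_{mm}=X_{m,m-j}$, we obtain (5.1) with
$$Q=\sum_{j\ge1}\sum_{m,n\ge j}\Gamma^j_{mn}(B^j_m)^*B^j_n\ge0.$$
For $j\ge1$, each $B^j_n$ annihilates the stated determinants by the Pauli principle. ∎

Let $\Psi$ be a normalized polarized state with finite $\langle L\rangle$, and put $\nu_m=\langle\Psi,\hat n_m\Psi\rangle$. The matrix $D_{mn}$ is positive semidefinite, so $\sum D_{mn}\langle\hat n_m\hat n_n\rangle\ge D(\rho_\nu)$. Lemma 5.1 and (3.4) imply
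$$\langle\Psi,H\Psi\rangle-E_0\ge\mathcal E[\nu]-\mathcal E[\nu^0]-\varepsilon_NN^{-1/2}\mathcal L[\nu]. \tag{5.2}$$

*Proof of Theorem 1.1.* Insert (3.2) with $\nu'=\nu^0$ into (5.2), and use $h_m\ge0$. We obtain the operator inequality
$$H-E_0\ge\Big(\omega-\sup_mF(m,N)-\varepsilon_NN^{-1/2}\Big)(L-L_0).$$
The right inequality in (1.3) now follows from (3.8) and (3.3). The left one was proved in Section 4. ∎

*Proof of Theorem 1.2.* Apply (5.2) to a ground state, and combine it with (3.9), (3.10) and (4.2). This gives the energy asymptotics in (1.5), and also
$$D(\rho_\nu-\rho_{\nu^*})=o(K^2/\sqrt N). \tag{5.3}$$

Next use $\Psi$ as a trial state at $\omega+t/(\pi\sqrt N)$, with $t\in\mathbb R$ fixed. This changes $K$ to $Ke^{-t}$. The energy asymptotics at the two values of $\omega$ give
$$t\,\frac{\langle L\rangle-L_0}{K^2}\ge\frac{1-e^{-2t}}8+o(1).$$
Let $N\to\infty$, and then let $t\to0$ from either side. This proves the second part of (1.5).

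Finally, let $\varphi(z)=\chi((|z|^2-N)/K)$. Since $\varphi$ is radial, $\int\varphi\rho_\Psi=\int\varphi\rho_\nu$. We have $\|\varphi\|_2^2=O(K)$ and $\|\nabla\varphi\|_2^2=O(N/K)$. The Schwarz inequality in Fourier space and (5.3) give
$$\Big|\int\varphi\,(\rho_\nu-\rho_{\nu^*})\Big|^2\le C\|\varphi\|_2\|\nabla\varphi\|_2\,D(\rho_\nu-\rho_{\nu^*})=o(K^2).$$
Moreover, $\pi\rho_{\nu^*}(z)=\mathbb P(R_M^2>|z|^2)$, with $M$ as in the proof of Theorem 3.3. Because $K/\sqrt N\to\infty$, the variable $(R_M^2-N)/K$ converges in law to $T$. This proves (1.6). ∎

**5.2 Remark (An exact Aufbau principle).** Lemma 5.1 uses only that the interaction is radial and positive definite. Take any such interaction with finite matrix elements, and any one-particle energies $v_m$. Then $\Psi_0$ is a polarized ground state whenever the numbers
$$v_m+\sum_{n<N}D_{mn}-s_m$$
with $m<N$ do not exceed those with $m\ge N$. This criterion holds for every $N$.

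## 6 Reversed spins

*Proof of Theorem 1.3.* Put $a_m=D(p_m,P_N)$, $e_m=\omega m+a_m-s_m$ and $\hat\delta_m=\hat n_m-\nu_m^0$. By Lemma 5.1,
$$H-E_0=\sum_me_m\hat\delta_m+gN_\downarrow+\tfrac12\sum_{m,n}D_{mn}\hat\delta_m\hat\delta_n+Q. \tag{6.1}$$
Let $g_*=\omega(N-1)+a_{N-1}-a_0$.

For a lower bound on $g_c$, move the electron in orbital $N-1$ to orbital $0$ and reverse its spin. The operator $Q$ annihilates this state, so its energy exceeds $E_0$ by
$$g+e_0-e_{N-1}+\tfrac12D(p_0-p_{N-1})\le g-g_*+2\sqrt\pi.$$
Hence $g_c\ge g_*-2\sqrt\pi$ for every $\omega$.

For the upper bound, assume $2\pi\sqrt N\omega\ge\ln N+3$. By (3.8), the increments of $\omega m+a_m$ are at least $1/(10\sqrt N)$ for large $N$. By (3.3), applied with $N-1$, the difference $e_m-e_{N-1}$ then has the sign of $m-(N-1)$. Also $e_m-e_{N-1}\ge-g_*-\sqrt\pi$ for all $m$. Since $\sum_m\hat\delta_m=0$, equation (6.1) gives
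$$H-E_0\ge\sum_m(e_m-e_{N-1})(c^*_{m\uparrow}c_{m\uparrow}-\nu^0_m)+(g-g_*-\sqrt\pi)N_\downarrow.$$
Every term of the sum is nonnegative. Thus $g_c\le g_*+\sqrt\pi$.

It remains to compute $g_*$. Let $U_B(A)$ be the potential, at radius $A$, of the disc of radius $B$ and density $1/\pi$. Then
$$2(B-A)\le U_B(A)\le2B,\qquad U_1(1)=4/\pi.$$
We have $a_m=\mathbb EU_B(A)$ with independent $A\sim R_{m+1}$ and $B\sim R_N$. In particular, $a_0=2\sqrt N+O(1)$.

For $m=N-1$ the variables $A$ and $B$ have the same law. Let $I(A,B)$ be the mutual Coulomb energy of the two concentric discs with these radii and density $1/\pi$. It is increasing in each radius and homogeneous of degree three. Euler's relation reads
$$2A^2U_B(A)+2B^2U_A(B)=3I(A,B),$$
and in particular $\frac34I(1,1)=4/\pi$. Taking expectations, we get
$$\mathbb E[A^2U_B(A)]=\tfrac34\,\mathbb EI(A,B)=\frac4\pi N^{3/2}+O(N).$$
Since $\mathbb E[\,|A^2-N|\,U_B(A)]\le2N$, it follows that $a_{N-1}=(4/\pi)\sqrt N+O(1)$. This proves (1.7).

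Finally, $g_c$ can be finite only if $\omega\ge\omega_c$. The lower bound in (1.8) therefore follows from $g_c\ge g_*-2\sqrt\pi$ and Theorem 1.1. The upper bound is (1.7) at $2\pi\sqrt N\omega=\ln N+3$. ∎

**6.1 Remark (The critical window).** We have not shown that the middle expression in (1.3) converges. In this window the edge has a width of the order of the magnetic length. The operator $Q$, which we discarded in the lower bound, is then expected to be comparable to the terms we kept. The exact constant should depend on the correlations along the edge. All our results concern the projected Hamiltonian (1.2), and Landau level mixing is not considered.
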